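\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}

\def\kk{{\mathbf k}}
\def\PP{{\mathbb P}}
\def\bR{{\mathbf R}}
\def\cO{{\mathcal O}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\cY{{\mathcal Y}}
\def\fm{{\mathfrak m}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\coh{\operatorname{coh}}
\def\gldim{\operatorname{gl.dim}}
\def\rad{\operatorname{rad}}
\def\Tr{\operatorname{Tr}}
\def\md{\operatorname{mod}\text{--}}
\def\sHom{{\mathcal H}om}
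\def\db#1{{\mathbf D}^b(#1)}
\def\wt{\widetilde}

\title{Geometric realizations of algebras in minimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the modules over an algebra of global dimension $d\ge 2$ can be realized, with all their Ext groups, by vector bundles on a smooth projective rational orbifold of dimension exactly $d$. For a quiver algebra on ordered vertices the simple modules become line bundles. For rational varieties the optimal bound is $d+1$. We also extend Orlov's realizations on towers of projective bundles to all quiver algebras of finite global dimension.
\end{abstract}

\maketitle

\section*{Introduction}

The aim of this paper is to find the smallest dimension in which the modules over a finite dimensional algebra $A$ can be represented by vector bundles. By a realization of $A$ on $X$ we mean an exact functor from $\md A$ to vector bundles on $X$ whose derived functor $\db{\md A}\to\db{\coh X}$ is fully faithful. Orlov proved that a quiver algebra on ordered vertices has a realization on a tower of projective bundles under which the simple modules go to line bundles \cite[Th.~2.6]{Oq}.

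Let us recall the related work. Fully faithful functors from perfect complexes over $A$ to perfect complexes on a smooth projective variety exist for all finite dimensional algebras with separable semisimple part \cite{Oglue}, and for large classes of DG algebras \cite{Odg,RS}. Over an algebraically closed field the projective modules can always be sent to vector bundles \cite{Onc}. These results do not assert exactness on the whole module category, and the varieties they produce have very large dimension. In the opposite direction, Belmans and Raedschelders showed that many hereditary algebras cannot be embedded in the derived category of a surface \cite{BR}.

A realization on $X$ evidently forces $\dim X\ge\gldim A$. Our main result is that this bound is attained, for every algebra of finite global dimension $d\ge2$, by an orbifold of the simplest kind: the square root stack of a smooth divisor on a smooth projective rational variety of dimension $d$ (Theorem \ref{main}). For quiver algebras on ordered vertices the simple modules still go to line bundles. The same statements follow for a smooth projective rational variety of dimension $d+1$.

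The extra dimension is necessary. We prove that a $d$-dimensional variety that carries a realization of the Beilinson algebra of $\PP^d$ has a nonzero pluricanonical form (Theorem \ref{sharp}). Thus the optimal bound is $d$ for orbifolds and $d+1$ for rational varieties.

The passage to quivers with oriented cycles rests on an algebraic fact: modules over an algebra of global dimension $d$ embed exactly, with all their Ext groups, into modules over an ordered quiver with relations that has no paths of length greater than $d$. This also shows that a quiver algebra has a realization on a tower of projective bundles if and only if its global dimension is finite (Theorem \ref{tower}).

Theorem \ref{tower} holds over any field, and its varieties have full exceptional collections. For Theorem \ref{main} we assume that the field is algebraically closed, of any characteristic, and we do not obtain a full exceptional collection. We also do not know whether, for $d\ge3$, the orbifold can be replaced by a $d$-dimensional variety of nonnegative Kodaira dimension.

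\section{Root stacks, families and realizations}

All algebras are finite dimensional over a field $\kk$ and, unless stated otherwise, satisfy $A/\rad A\cong\kk^n$. Over an algebraically closed field every algebra is Morita equivalent to such an algebra. Modules are finite dimensional right modules, and varieties are smooth, projective and irreducible. We usually omit pull-backs from the notation.

\subsection{Blow-ups and root stacks}
If $\pi$ is the blow-up of a smooth subscheme $W$ of codimension $c$ and $E$ is the exceptional divisor, then
\begin{equation}\label{blow}
\bR\pi_*\cO(jE)=\cO\quad(0\le j\le c-1),\qquad \bR\pi_*\cO(-jE)=\cI_W^j\quad(j\ge0).
\end{equation}

Let $D$ be a smooth, possibly disconnected, divisor on a variety $Y$, and let $q:\cY\to Y$ be the square root stack of $D$ (see \cite{Ca}). In this paper an \emph{orbifold} is a stack of this form, and it is called \emph{rational} if $Y$ is rational. It is smooth, proper and tame, and $q$ is an isomorphism outside $D$. Vector bundles on $\cY$ are parabolic bundles on $(Y,D)$ with weights $0$ and $1/2$ \cite{Bo}. The line bundles on $\cY$ have the form $\cO(\Delta)$, where the divisor $\Delta$ may have half-integral coefficients along $D$. The functor $q_*$ is exact, and
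\begin{equation}\label{floor}
q_*\cO(\Delta)=\cO_Y(\lfloor\Delta\rfloor).
\end{equation}
In particular, Ext groups between vector bundles on $\cY$ vanish in degrees greater than $\dim Y$. They do not change if we blow up a smooth centre disjoint from $D$ or add new components to $D$.

\subsection{Families}
Let $X$ be a variety or an orbifold.

\begin{definition}
A \emph{family} for $A$ on $X$ is an exact $\kk$-linear functor $u:\md A\to\coh X$ with values in vector bundles. It is \emph{thin} if it sends simple modules to line bundles. It is a \emph{realization} if all the maps
\begin{equation}\label{extmap}
\Ext^j_A(M,N)\longrightarrow\Ext^j_X(uM,uN)
\end{equation}
are bijective, i.e. if its derived functor is fully faithful.
\end{definition}

Induction on length and the five lemma give the following.

\begin{lemma}\label{dev}
If for simple $M$ and $N$ the maps \eqref{extmap} are bijective for $j<r$ and injective for $j=r$, then the same holds for all $M$ and $N$.
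\end{lemma}

We denote by $P_a$ and $S_a$, $1\le a\le n$, the indecomposable projective and the simple modules. We put $R_a=\rad P_a$ and $M_a=\Hom(P_a,M)$, so that $M=\bigoplus M_a$ as a vector space. The algebra $A$ is a \emph{quiver algebra on ordered vertices}, or briefly an \emph{ordered algebra}, if $(R_a)_b=0$ for $b\ge a$. In this case the modules supported on the first $a$ vertices are the modules over an ordered algebra $A_a$, and their Ext groups over $A_a$ and over $A$ agree. Moreover, $\Ext^*(S_a,S_b)=0$ for $a<b$, $\Ext^*(S_a,S_a)=\kk$, and
\[
\Ext^{j+1}(S_a,S_b)=\Ext^j(R_a,S_b)\qquad\text{for } a>b.
\]
As in \cite{Oq}, we construct families by adding one vertex at a time.

\begin{lemma}\label{extend}
Let $A$ be ordered and let $u$ be a family for $A_{a-1}$. Let
\[
0\longrightarrow u(R_a)\longrightarrow\cP\longrightarrow\cL\longrightarrow0
\]
be an extension with class $e$, where $\cL$ is a line bundle. Then $u$ extends, uniquely up to a canonical isomorphism, to a family for $A_a$ that sends $0\to R_a\to P_a\to S_a\to0$ to this extension. On $\Ext^{j+1}(S_a,S_b)=\Ext^j(R_a,S_b)$, $b<a$, it acts up to sign by $\xi\mapsto u(\xi)\circ e$.
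\end{lemma}

\begin{proof}
An $A_a$-module $M$ is the push-out of $M'\leftarrow M_a\otimes R_a\to M_a\otimes P_a$, where $M'=\bigoplus_{b<a}M_b$. So $u(M)$ has to be the push-out of $u(M')\leftarrow M_a\otimes u(R_a)\to M_a\otimes\cP$. This sheaf is functorially an extension of $M_a\otimes\cL$ by $u(M')$. Hence it is a vector bundle and is exact in $M$. The last assertion holds because exact functors respect Yoneda products.
\end{proof}

The next statement is a form of the known relation between root stacks and conic bundles (cf. \cite{Ku}).

\begin{proposition}\label{conic}
If $A$ has a thin realization on the root stack $\cY$ of $D\subset Y$, then it has a thin realization on the blow-up $X$ of $Y\times\PP^1$ along $D\times\{0\}$.
\end{proposition}

\begin{proof}
Let $p:X\to Y$ be the projection and $E$ the exceptional divisor. By \eqref{blow} we have $\bR p_*\cO=\bR p_*\cO(E)=\cO_Y$ and $\bR p_*\cO(-E)=\cO_Y(-D)$. Compare this with \eqref{floor}. The endomorphism sheaves of $\cT=\cO\oplus\cO(D/2)$ and of $\cT'=\cO\oplus\cO(E)$ have the same direct image $\Lambda$, a sheaf of algebras on $Y$, and have no higher direct images.

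Call a bundle on $\cY$, or on $X$, standard if locally over $Y$ it is a sum of copies of the two summands of $\cT$, or of $\cT'$. The functor $\cE\mapsto q_*\sHom(\cT,\cE)\otimes_\Lambda\cT'$ takes standard bundles to standard bundles of the same rank. It preserves the direct images on $Y$ of their sheaves of homomorphisms.

Let $u$ be a thin realization on $\cY$. Over an affine open subset of $Y$ all extensions of vector bundles on $\cY$ split. Hence the bundles $u(M)$ are standard, and $u$ sends short exact sequences to sequences that split locally over $Y$. Applying the functor above we obtain a thin family $u'$ on $X$ and isomorphisms of $\delta$-functors $\Ext^*(uM,u(-))\cong\Ext^*(u'M,u'(-))$. They commute with the maps \eqref{extmap} in degree zero, and therefore in all degrees, since $\Ext^*_A(M,-)$ is a universal $\delta$-functor.
\end{proof}

\section{Algebras of finite global dimension}

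In this section the field $\kk$ is arbitrary.

\subsection{Reduction to ordered quivers}
Neeman, Ranicki and Schofield showed that a finitely presented algebra is Morita equivalent to a universal localization of a finite dimensional algebra \cite{NRS}. The following proposition is in the same spirit, but it preserves all Ext groups.

\begin{proposition}\label{reduce}
Let $\gldim A\le d$, where $d\ge2$. Then there are an ordered algebra $B$, whose quiver has no paths of length greater than $d$, and an exact functor $\Phi:\md A\to\md B$ that is bijective on all Ext groups. In particular, $\gldim B\le d$. Moreover, $\dim\Phi(M)=(d+1)\dim M$.
\end{proposition}

\begin{proof}
Let $K\cong\kk^n$ be the subalgebra spanned by the idempotents of the vertices. The functor $\Omega M=\ker(M\otimes_KA\to M)$ is exact, and the modules $\Omega^jM\otimes_KA$ form a projective resolution of $M$.

Let $G$ be the algebra of triangular $d\times d$ matrices with entries from $K$ on the diagonal and from $A$ below it. A $G$-module is a sequence of $K$-modules $N^0,\dots,N^{d-1}$, called levels, with associative multiplications $N^l\otimes_KA\to N^{l'}$ for $l>l'$. An $A$-module $M$ gives a $G$-module $F_lM$, equal to $M$ in levels $\le l$ and to zero above. Put $F=F_{d-1}$. A $K$-module $T$ gives a projective $G$-module $T\langle l\rangle$, equal to $T$ in level $l$, to $T\otimes_KA$ below and to zero above. The exact sequences
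\[
0\longrightarrow F_{l-1}(\Omega M)\longrightarrow M\langle l\rangle\longrightarrow F_lM\longrightarrow0
\]
yield a projective resolution $Q(M)$ of $FM$, exact in $M$, with terms
\[
Q_j(M)=(\Omega^jM)\langle d-1-j\rangle,\qquad 0\le j\le d-1.
\]
Note that $\Hom_G(Q_j(M),FN)=\Hom_A(\Omega^jM\otimes_KA,N)$.

The module $\Omega^{d-1}R_a$ is projective, so it has a $K$-submodule $T_a$ for which $T_a\otimes_KA\to\Omega^{d-1}R_a$ is bijective. Let $T_a'$ be a $K$-linear complement to $\Omega^{d-1}R_a$ in $\Omega^{d-1}P_a$. Define subcomplexes $U^a\subset Q(R_a)$ and $V^a\subset Q(P_a)$ by shrinking the terms of degree $d-1$ to $T_a\langle0\rangle$ and $(T_a\oplus T'_a)\langle0\rangle$, respectively. We get an exact sequence and an isomorphism
\begin{equation}\label{UV}
0\to U^a\to V^a\to Q(S_a)\to0,\qquad H^j\Hom_G(U^a,FN)=\Ext^j_A(R_a,N).
\end{equation}

Let $\cC$ be the abelian category of complexes $C_{d-1}\to\dots\to C_0$ of $G$-modules in which $C_j$ vanishes in levels greater than $d-1-j$. It contains all the complexes above. We regard a $G$-module $N$ as a complex in degree zero. Then
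\begin{equation}\label{hyper}
\Ext^j_{\cC}(C,N)=\Hom_{\db{\md G}}(C,N[j]).
\end{equation}
Indeed, both sides are $\delta$-functors of $C$ and agree for $j=0$. For $j>0$ both vanish on the projective objects of $\cC$, because these are sums of projective $G$-modules placed in degree zero and of contractible complexes.

Consider now the objects $C\in\cC$ equipped with vector spaces $W_1,\dots,W_n$ and morphisms $W_a\otimes V^a\to C$. These are the modules over an algebra $B$. Give height $l+j$ to the vertices of $B$ that correspond to level $l$ of $C_j$, and height $d$ to those that correspond to the $W_a$. The heights lie between $0$ and $d$, and all structure maps lower them. So $B$ is ordered and has no paths of length greater than $d$. Projective objects of $\cC$ remain projective over $B$. Define $\Phi(M)$ by $C=FM$ and $W_a=\Hom(P_a,M)$, where $\varphi\in W_a$ acts as the composition of $V^a\to FP_a$ with $F\varphi$. This functor is exact and multiplies dimensions by $d+1$.

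Let $\wt P_a$ be the projective $B$-module with $C=V^a$, $W_a=\kk$ and all other $W_b$ zero. It maps onto $\Phi(S_a)$ with kernel $C^a=\ker(V^a\to FS_a)\in\cC$. By \eqref{UV} the inclusion $U^a\subset C^a$ is a quasi-isomorphism. Hence \eqref{hyper} gives
\[
\Ext^j_B(C^a,\Phi N)=\Ext^j_{\cC}(C^a,FN)=\Ext^j_A(R_a,N).
\]
The map $\Hom(\wt P_a,\Phi N)\to\Hom(C^a,\Phi N)$ becomes the restriction $\Hom(P_a,N)\to\Hom(R_a,N)$. Therefore $\Hom_B(\Phi S_a,\Phi N)=\Hom_A(S_a,N)$, and $\Ext^{j}_B(\Phi S_a,\Phi N)=0$ for $j>0$ if $N$ is injective. Thus $\Ext^*_B(\Phi S_a,\Phi(-))$ is a universal $\delta$-functor, and $\Phi$ identifies it with $\Ext^*_A(S_a,-)$. It remains to use induction on the length of the first argument.
\end{proof}

\subsection{Towers of projective bundles}
The first assertion of the next theorem follows from Proposition \ref{reduce} and \cite[Th.~2.6]{Oq}. We include a short variant of Orlov's construction, which also bounds the dimension.

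\begin{theorem}\label{tower}
An algebra $A$ has a realization on a tower of projective bundles if and only if $\gldim A<\infty$. If $A$ is ordered and has $n$ vertices, there is a thin realization on a tower of dimension at most $\dim A+n$.
\end{theorem}

\begin{proof}
The condition is necessary, because $\gldim A\le\dim X$. By Proposition \ref{reduce} it suffices to prove the second assertion. The algebra $A_1=\kk$ is realized on a point. Let $u$ be a thin realization of $A_{a-1}$ on a tower $X$. Let $\pi:X'\to X\times\PP^1$ be the projective bundle with
\[
\pi_*\cO(1)=\bigl(u(R_a)^\vee\boxtimes\cO(-2)\bigr)\oplus\bigl(\cO\boxtimes\cO(-1)\bigr)^{\oplus2},
\]
and put $\cL=\cO_{X'}(-1)$. For $\cG\in\db{\coh X}$ we have $\Ext^*(\cG,\cL)=0$ and, functorially, $\Ext^{j+1}(\cL,\cG)=\Ext^j(uR_a,\cG)$. Apply Lemma \ref{extend} to the class in $\Ext^1(\cL,uR_a)$ that corresponds to the identity. By Lemma \ref{dev} we obtain a thin realization of $A_a$. The dimension has increased by $\dim P_a+1$.
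\end{proof}

\section{Realizations of minimal dimension}

From now on $\kk$ is algebraically closed. Until Theorem \ref{main} we fix an integer $d\ge2$ and an ordered algebra $A$ on $n$ vertices with $\gldim A\le d$. We put $m=d-1$.

We first construct a family on a rational $d$-fold that has nearly the correct groups $\Ext^*(S_a,S_b)$ for $a>b$. We transfer these groups to divisors $Z_a$ and remove the superfluous classes by blowing up points. Finally, we take mutually orthogonal line bundles and modify them along the $Z_a$, so that only the corrected groups appear.

\subsection{An approximate realization}
The next construction replaces Orlov's projective bundle by a birational modification. Prescribing cohomology by means of a degeneracy locus of codimension two is familiar from liaison theory \cite{Ra}.

\begin{proposition}\label{approx}
There are a variety $Y$ with a birational morphism to $\PP^d$ and with $H^*(\cO_Y)=\kk$, and a thin family $u$ for $A$ on $Y$, such that the line bundles $\cL_a=u(S_a)$ have the following properties:
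\begin{enumerate}
\item[1)] for $a>b$ the map $\Ext^j(S_a,S_b)\to\Ext^j(\cL_a,\cL_b)$ is bijective for $j<d$ and injective for $j=d$;
\item[2)] for $a<b$ we have $\Ext^j(\cL_a,\cL_b)=0$ for $j<d-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $A_1$ take $Y=\PP^d$ and $\cL_1=\cO$. Suppose that $Y$ and $u$ have been constructed for $A_{a-1}$. By Lemma \ref{dev} the maps \eqref{extmap} are bijective for $j<d-1$ and injective for $j=d-1$, for all $A_{a-1}$-modules.

Let $\cV=u(R_a)$ have rank $r$. Fix a very ample line bundle $\cO(1)$ on $Y$ and an integer $t\gg0$. The global sections of $\cV^\vee(t)\boxtimes\cO(1)$ on $Y\times\PP^r$ generate its first jets. So the zero scheme $\wt Y$ of a general section is smooth of codimension $r$. Let $\pi:\wt Y\to Y$ be the projection. The Koszul resolution has terms $\Lambda^i(\cV(-t))\boxtimes\cO(-i)$, $0\le i\le r$. It gives $\bR\pi_*\cO=\cO$, so $\wt Y$ is connected and $\pi$ is birational. It also gives an exact triangle
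\[
\cV\longrightarrow\cO(t)^{\oplus(r+1)}\longrightarrow C\longrightarrow\cV[1],\qquad C=\bR\pi_*\bigl(\cO(t)\boxtimes\cO(1)\bigr).
\]
Put $\wt\cL=(\cO(t)\boxtimes\cO(1))\otimes\omega_{\wt Y/Y}^{-1}$. By Grothendieck duality, $\Ext^j(\wt\cL,\cG)=\Ext^j(C,\cG)$ functorially in $\cG\in\db{\coh Y}$. Let $e\in\Ext^1(\wt\cL,\cV)$ correspond to $C\to\cV[1]$. For $t\gg0$ we have $H^j(\cL_b(-t))=0$ for $j<d$. Hence composition with $e$,
\[
\Ext^{j-1}(\cV,\cL_b)\longrightarrow\Ext^j(\wt\cL,\cL_b),
\]
is bijective for $j<d$ and injective for $j=d$. Thus the family given by Lemma \ref{extend} satisfies 1).

To obtain 2), blow up a smooth complete intersection $W\subset\wt Y$ of two sufficiently ample divisors. Put $\cL_a=\wt\cL(-E)$ and restrict $e$ to $\cL_a\subset\wt\cL$. By \eqref{blow} this does not affect 1). For $b<a$ we get $\Ext^j(\cL_b,\cL_a)=H^j(\wt Y,\cL_b^{-1}\otimes\wt\cL\otimes\cI_W)$, which vanishes for $j<d-1$ by the Koszul resolution of $\cI_W$.
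\end{proof}

\subsection{Restriction to divisors}
We need an explicit form of some extensions. Let $Z$ be an effective Cartier divisor, $\cV$ a vector bundle, $\cM$ a line bundle, and $\sigma\in H^0(Z,\cV\otimes\cM^{-1})$. Let $\cP(\sigma)\subset\cV(Z)\oplus\cM(Z)$ consist of the pairs $(v,l)$ for which $v+\sigma l$ vanishes in $\cV(Z)|_Z$. It is an extension
\begin{equation}\label{Psigma}
0\longrightarrow\cV\longrightarrow\cP(\sigma)\longrightarrow\cM(Z)\longrightarrow0
\end{equation}
with class $\pm\partial\sigma$. Here and below $\partial$ is the connecting map for a twist of $0\to\cO(-Z)\to\cO\to\cO_Z\to0$. Outside $Z$ we have $\cP(\sigma)=\cV\oplus\cM$. The construction commutes with birational pull-back, if $Z$ is replaced by its total transform.

Take $Y$ and $u$ from Proposition \ref{approx}. After tensoring $u$ with a high power of an ample line bundle, we may assume that every $\cL_a$ is very ample, that $H^j(\cL_a)=0$ for $j>0$, and that $H^j(\cL_a^{-1})=0$ for $j<d$. Choose general sections $z_a\in H^0(\cL_a)$. Their divisors $Z_a$ are smooth and irreducible, and have normal crossings. Let $U\subset Y$ be an open subset that maps isomorphically onto the complement of a closed subset of codimension at least two in $\PP^d$. By generality, $Z_a^\circ=(Z_a\cap U)\setminus\bigcup_{b\ne a}Z_b$ is dense in $Z_a$.

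Since $H^1(uR_a)=0$, the section $z_a$ has a lift $s_a\in H^0(uP_a)$. Its restriction to $Z_a$ is a section $\sigma_a\in H^0(Z_a,uR_a)$. The map $(v,l)\mapsto v+ls_a$ is an isomorphism
\begin{equation}\label{uP}
\cP(\sigma_a)\cong u(P_a).
\end{equation}
The lifts also define a natural map $s:M\otimes\cO\to u(M)$, which sends $\varphi\in M_b$ to $u(\varphi)(s_b)$. For $M=S_b$ it is $z_b$. So for an $A_a$-module $M$ it is an isomorphism outside $Z_1\cup\dots\cup Z_a$.

Suppose we are given pairwise disjoint finite sets $\Sigma^+_{ab},\Sigma^-_{ab}\subset Z_a^\circ$ for all $a\ne b$. Put $\Sigma_b^\pm=\bigcup_a\Sigma^\pm_{ab}$, and let $\Sigma$ be the union of all these sets. Let $Y'$ be the blow-up of $Y$ at $\Sigma$, with exceptional divisors $E_x$, and let $Z_a'$ be the strict transform of $Z_a$. Put
\[
\Delta_b=m\sum_{x\in\Sigma_b^+}E_x-\sum_{x\in\Sigma_b^-}E_x .
\]
Note that $\Delta_a$ is zero near $Z_a'$.

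For an $A_a$-module $M$ we define a bundle $\bar u(M)$ on the complement in $Y'$ of the divisors $E_x$ with $x\in Z_1\cup\dots\cup Z_a$. It equals $u(M)$ outside the exceptional divisors. Near each remaining $E_x$ we identify $u(M)$ with $M\otimes\cO$ by means of $s$ and replace it by $\bigoplus_bM_b\otimes\cO(\Delta_b)$. Since $s$ is natural, $\bar u$ is an exact functor, and $\bar u(S_b)=\cL_b(\Delta_b)$.

\begin{proposition}\label{points}
The lifts $s_a$ and the sets $\Sigma^\pm_{ab}$ can be chosen so that the following holds for every $a$:
\begin{enumerate}
\item[1)] $H^*(Z_a',\cO(\Delta_b))=0$ for $b>a$;
\item[2)] $\sigma_a$ extends to a section of $\bar u(R_a)$ on $Z_a'$, and for $b<a$ all the maps
\[
\Ext^j(R_a,S_b)\longrightarrow H^j(Z_a',\bar u(S_b)),\qquad\xi\mapsto\bar u(\xi)(\sigma_a),
\]
are bijective.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $a\ne b$. For $b<a$ put $\cN=\cL_b|_{Z_a}$ and $V=H^0(Y,\cL_b)$. For $b>a$ put $\cN=\cO_{Z_a}$ and $V=\kk$. Let $\theta^j:\Ext^j(R_a,S_b)\to H^j(Z_a,\cN)$ be the map $\xi\mapsto u(\xi)(\sigma_a)$; for $b>a$ its source is zero. We claim that for any choice of lifts
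\begin{equation}\label{theta}
\begin{gathered}
H^0(\cN)=V\oplus\operatorname{im}\theta^0,\qquad \theta^0\text{ and }\theta^m\text{ are injective},\\
\theta^j\text{ is bijective for }0<j<m.
\end{gathered}
\end{equation}
For $b>a$ this follows from $H^*(\cO_Y)=\kk$ and the vanishing for $\cL_a^{-1}$. For $b<a$ the map $\partial:H^j(\cN)\to\Ext^{j+1}(\cL_a,\cL_b)$ is bijective for $j>0$, and for $j=0$ it is surjective with kernel $V$. By \eqref{uP} the composition $\partial\theta^j$ is, up to sign, the map in Proposition \ref{approx}, 1). This proves \eqref{theta}. It also shows that $\operatorname{im}\theta^m$ does not depend on the lifts.

For $x\in Z_a$ let $\delta_x\in H^m(\cN)=H^0(\omega_{Z_a}\otimes\cN^{-1})^\vee$ be evaluation at $x$, defined up to a scalar. A section of a line bundle that vanishes on a dense subset of $Z_a$ is zero. So we can choose pairwise disjoint sets with the following properties:
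\begin{enumerate}
\item[$(-)$] evaluation $V\to\bigoplus_{x\in\Sigma^-_{ab}}\cN|_x$ is bijective;
\item[$(+)$] the classes $\delta_x$, $x\in\Sigma^+_{ab}$, form a basis of a complement to $\operatorname{im}\theta^m$.
\end{enumerate}

Next we choose the lifts, by induction on $a$. The sections $s_1,\dots,s_{a-1}$ identify the fibre of $u(R_a)$ at a point of $Z_a^\circ$ with $R_a$. Consider the map
\[
H^0(Y,uR_a)\longrightarrow\bigoplus_{b<a}\ \bigoplus_{x\in\Sigma^-_{ab}}(R_a)_b
\]
that takes the $b$-th component of the value at $x$. It respects the filtrations induced by the submodules $\bigoplus_{c\le b}(R_a)_c$, and on the graded pieces it is bijective by $(-)$. Hence, adding a section of $u(R_a)$ to $s_a$, we can arrange that
\begin{equation}\label{normal}
\text{the $b$-th component of $\sigma_a$ vanishes on $\Sigma^-_{ab}$ for all $b<a$.}
\end{equation}
Then $\sigma_a$ is a regular section of $\bar u(R_a)$ on $Z_a'$.

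Put $F_x=E_x\cap Z_a'\cong\PP^{m-1}$, and consider the line bundles
\[
\cN^-=\cN\Bigl(-\sum_{x\in\Sigma^-_{ab}}F_x\Bigr),\qquad \cN'=\cN^-\Bigl(m\sum_{x\in\Sigma^+_{ab}}F_x\Bigr)
\]
on $Z_a'$. In both 1) and 2) the line bundle in question is $\cN'$. By \eqref{normal}, $\sigma_a$ is even a section of the common subfunctor of $u$ and $\bar u$ obtained by using only the negative parts of the divisors $\Delta_c$. So $\theta^j$ and the map in 2) both factor through one map $\theta^j_-:\Ext^j(R_a,S_b)\to H^j(\cN^-)$.

By $(-)$ we have $H^j(\cN^-)=H^j(\cN)$ for $j>0$, and $H^0(\cN^-)$ is a complement to $V$ in $H^0(\cN)$. This complement contains $\operatorname{im}\theta^0$. Therefore $\theta^j_-$ is bijective for $j<m$, by \eqref{theta}.

Over each $x\in\Sigma^+_{ab}$ the quotient $\cN'/\cN^-$ is filtered by the sheaves $\cO_{F_x}(-i)$, $1\le i\le m$. So its cohomology there is one-dimensional and lies in degree $m-1$. The image of this cohomology in $H^m(\cN)$ is spanned by $\delta_x$. This follows from Serre duality, because the direct image of $\omega_{Z_a'}(-mF_x)$ is $\fm_x\omega_{Z_a}$. The classes $\delta_x$ are independent, so
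\[
H^j(\cN')=H^j(\cN^-)\quad(j<m),\qquad H^m(\cN')=H^m(\cN)/\langle\delta_x\rangle .
\]
By $(+)$ the last space is identified with $\Ext^m(R_a,S_b)$. Finally, $\Ext^j(R_a,S_b)=0$ for $j>m$, since $\gldim A\le d$.
\end{proof}

\subsection{Orthogonal line bundles}
We now make the line bundles $\cO(\Delta_b)$ mutually orthogonal without changing them along the divisors $Z_a$.

\begin{proposition}\label{orth}
There are a sequence of blow-ups with smooth centres $Y_0\to Y'$, a smooth divisor $D_0\subset Y_0$, and line bundles $\cM_1,\dots,\cM_n$ on the root stack $\cY_0$ of $D_0$, such that
\begin{enumerate}
\item[1)] $Y_0\to Y$ is an isomorphism near every $Z_a\cap Z_b$, $a\ne b$, and the strict transform of $Z_a'$ is disjoint from $D_0$ and is obtained from $Z_a'$ by blowing up points;
\item[2)] near these strict transforms $\cM_b=\cO(\Delta_b)$;
\item[3)] $\Ext^*(\cM_a,\cM_b)=0$ for all $a\ne b$.
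\end{enumerate}
\end{proposition}

\begin{proof}
Choose distinct points $v_1,\dots,v_n\in U\setminus\bigcup Z_a$ and blow them up in $Y'$. Put $\cM'_b=\cO(E_{v_b}+\Delta_b)$ and $\cM_{ab}=\cM_b'\otimes(\cM_a')^{-1}$ for $a\ne b$. All positive multiplicities in $\cM_{ab}$ are at most $d-1$. By \eqref{blow} its derived direct image on $Y$ is the ideal sheaf
\[
\fm_{v_a}\prod_{x\in\Sigma_a^+}\fm_x^m\prod_{x\in\Sigma_b^-}\fm_x .
\]
Hence its only cohomology is
\begin{equation}\label{jets}
H^1(\cM_{ab})=\bigoplus_{x\in\Sigma_a^+}\cO_x/\fm_x^m\ \oplus\bigoplus_{x\in\Sigma_b^-}\cO_x/\fm_x .
\end{equation}
We cancel it by means of rational curves.

Regard $U$ as a subset of $\PP^d$. Let $\Xi\subset\PP^d$ be the union of $\PP^d\setminus U$, of $\Sigma$, of the points $v_a$ and of the images of all $Z_a\cap Z_b$. It is closed of codimension at least two. Consider maps $f:\PP^1\to\PP^d$ of a large degree with prescribed values in $U$ at finitely many marked points. These are linear conditions on the coefficients of $f$, so the maps form an irreducible family, also when the marked points move. The jets of bounded order at the marked points, and the value at any further point, can be chosen independently. By a dimension count, a general $f$ is an immersion at the marked points and sends no other point to $\Xi$. We use two types of such curves. Both are birational onto their images, because they pass through a point $x$ only once.

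Let $x\in\Sigma_b^-$. Take a general $f$ with $f(0)=x$ and with one marked point $t_a\mapsto v_a$ for each $a\ne b$. Then $f^*\cM_{ab}=\cO(-[0]-[t_a])$. The restriction map from \eqref{jets} to $H^1(f^*\cM_{ab})=\kk$ is bijective on the summand indexed by $x$ and zero on the others.

Let $x\in\Sigma_a^+$. Take a general $f$ with $f(0)=x$, with $f(\infty)=v_a$, and with $m-1$ marked points $t_{b,i}\mapsto v_b$ for each $b\ne a$. Then
\[
f^*\cM_{ab}=\cO\Bigl(\sum_i[t_{b,i}]-m[0]-[\infty]\Bigr)
\]
again has degree $-2$. The restriction map vanishes on all summands of \eqref{jets} except $\cO_x/\fm_x^m$, where it is the functional
\[
g\longmapsto\operatorname{Res}_{t=0}\ g(f(t))\,p_b(t)\,t^{-m}dt,\qquad p_b(t)=\prod_{i=1}^{m-1}(t-t_{b,i}).
\]
If $g\ne0$, then $g(f(t))\not\equiv0\bmod t^m$ for a general jet of $f$, and the residue is then nonzero for a general $p_b$. So these functionals span the dual of $\cO_x/\fm_x^m$. Since the family is irreducible, we can choose successively $\dim\cO_x/\fm_x^m$ general curves whose functionals form a basis, for all $b\ne a$ simultaneously.

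We may assume that all the chosen curves are distinct. None of them lies in a divisor $Z_a$ or meets an intersection $Z_a\cap Z_b$. By blowing up points on them we make their strict transforms smooth, pairwise disjoint, and disjoint from the strict transforms of the $Z_a$. Then we blow up the curves themselves, which changes nothing if $d=2$. This gives $Y_0$. Let $D_a^\pm$ be the sum of the divisors over the curves chosen for $\Sigma_a^\pm$, and put
\[
D_0=\sum_a(D_a^++D_a^-),\qquad\cM_a=\cM_a'\bigl(\tfrac12D_a^+-\tfrac12D_a^-\bigr).
\]
Properties 1) and 2) are clear. By \eqref{floor},
\[
\Ext^*(\cM_a,\cM_b)=H^*\bigl(Y_0,\cM_{ab}(-D_a^+-D_b^-)\bigr).
\]
This is zero, because by the choice of the curves the restriction of $\cM_{ab}$ to $D_a^+\sqcup D_b^-$ is bijective on cohomology.
\end{proof}

\subsection{The main theorem}

\begin{proposition}\label{step}
The ordered algebra $A$ has a thin realization on a rational orbifold of dimension $d$.
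\end{proposition}

\begin{proof}
We first construct orbifolds $\cY_n\to\dots\to\cY_0$, where $\cY_a$ is the root stack of a smooth divisor $D_a\subset Y_a$. We write $Z_c$ also for the strict transform of $Z_c$ on the variety under consideration. To get $Y_a$ from $Y_{a-1}$, blow up
\[
Z_a\cap Z_n,\quad Z_a\cap Z_{n-1},\quad\dots,\quad Z_a\cap Z_{a+1}
\]
in this order. The strict transforms stay smooth with normal crossings, and they change only by blow-ups with smooth centres. On $Y_a$ the divisor $Z_a$ is disjoint from all the other $Z_c$ and from $D_{a-1}$. Put $D_a=D_{a-1}+Z_a$. The order of the blow-ups ensures the following property.
\begin{enumerate}
\item[$(*)$] For $c>a$, in a neighbourhood of $Z_c\subset Y_{a-1}$ the strict and the total transforms of $Z_a\subset Y$ coincide.
\end{enumerate}
Indeed, on $Y_0$ this holds by Proposition \ref{orth}. The only later centres contained in $Z_a$ are the $Z_b\cap Z_a$ with $b<a$. When such a centre is blown up, $Z_b$ is already disjoint from $Z_c$.

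Let $T_a\subset Y_a$ be the total transform of $Z_a\subset Y_{a-1}$, and define a line bundle on $\cY_a$ by
\[
\cK_a=\cM_a\bigl(T_a-\tfrac12Z_a\bigr)\subset\cM_a(T_a).
\]
The divisor $T_a-Z_a$ is the sum of the total transforms of the exceptional divisors of $Y_a\to Y_{a-1}$. So for $f:\cY_a\to\cY_{a-1}$ the formulas \eqref{floor} and \eqref{blow} give
\begin{equation}\label{push}
\bR f_*\cK_a=\cM_a,\qquad\bR f_*\cK_a^{-1}=\cM_a^{-1}(-Z_a).
\end{equation}
The second isomorphism is induced by the inclusion $\cK_a\subset\cM_a(T_a)$.

We prove by induction on $a$ that there is a family $w$ for $A_a$ on $\cY_a$ such that
\begin{enumerate}
\item[(i)] $w$ is a realization and $w(S_b)=\cK_b$ for $b\le a$;
\item[(ii)] $\Ext^*(\cK_b,\cM_c)=\Ext^*(\cM_c,\cK_b)=0$ for $b\le a<c$;
\item[(iii)] in a neighbourhood of $\bigcup_{c>a}Z_c$ the functor $w$ is isomorphic to $\bar u$.
\end{enumerate}
For $a=0$ there is nothing to prove. Suppose that $w$ is given for $A_{a-1}$. On $Z_a\subset Y_{a-1}$ the bundle $\cM_a$ is trivial and $w=\bar u$. So Proposition \ref{points} allows us to regard $\sigma_a$ as a section of $w(R_a)\otimes\cM_a^{-1}$ on $Z_a$. Form the extension \eqref{Psigma} of $\cM_a(Z_a)$ by $w(R_a)$, pull it back to $\cY_a$, and restrict it to $\cK_a\subset\cM_a(T_a)$. By Lemma \ref{extend} this extends $w$ to $A_a$.

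We check (iii). Near $Z_c$, $c>a$, we have $\cK_a=\cM_a(T_a)$, and $T_a$ is the total transform of $Z_a\subset Y$ by $(*)$. Away from the preimage of $\Sigma$ it follows from \eqref{uP} that $w(P_a)=u(P_a)$. Near the preimage of a point of $\Sigma\cap Z_c$ the divisor $T_a$ is empty. There $w(P_a)=\bar u(R_a)\oplus\cO(\Delta_a)s_a$, which is $\bar u(P_a)$. Both identifications are given by $(v,l)\mapsto v+ls_a$, so they agree. Now (iii) follows from the uniqueness in Lemma \ref{extend}.

Let $\cG$ be one of the bundles $\cK_b$, $b<a$, or $\cM_b$, $b>a$. It is orthogonal to $\cM_a$ on both sides, by (ii) and Proposition \ref{orth}. Hence \eqref{push} shows that $\Ext^*(\cG,\cK_a)=0$ and that the maps
\[
\partial:H^j(Z_a,\cG)\longrightarrow\Ext^{j+1}(\cK_a,\cG)
\]
are bijective for all integers $j$. The restriction of $\cG$ to $Z_a$ is pulled back from $Z_a'$, so the left-hand side can be computed on $Z'_a$.

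For $\cG=\cM_b$ it vanishes by Proposition \ref{points}, 1). This proves (ii). For $\cG=\cK_b$ Lemma \ref{extend} shows that $w$ acts on $\Ext^{j+1}(S_a,S_b)=\Ext^j(R_a,S_b)$ by
\[
\xi\longmapsto\pm\,w(\xi)\circ\partial\sigma_a=\pm\,\partial\bigl(\bar u(\xi)(\sigma_a)\bigr).
\]
This map is bijective by Proposition \ref{points}, 2). Finally, $\Ext^*(\cK_a,\cK_a)=H^*(\cO)=\kk$. Thus (i) follows from Lemma \ref{dev}. The case $a=n$ is the proposition.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a basic finite dimensional algebra over an algebraically closed field, and let $d\ge2$. Then $A$ has a realization on a $d$-dimensional orbifold if and only if $\gldim A\le d$. In this case there exist a smooth projective rational variety $Y$ of dimension $d$, a smooth divisor $D\subset Y$ with square root stack $\cY$, and an exact functor $u:\md A\to\coh\cY$ such that
\begin{enumerate}
\item[1)] the derived functor $\db{\md A}\to\db{\coh\cY}$ is fully faithful;
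\item[2)] if $A$ is a quiver algebra on ordered vertices, the simple modules go to line bundles;
\item[3)] every module $M$ goes to a vector bundle, of rank at most $(d+1)\dim M$.
\end{enumerate}
A functor with the properties {\rm 1)--3)} also exists on the smooth projective rational variety $X$ of dimension $d+1$ obtained by blowing up $D\times\{0\}$ in $Y\times\PP^1$.
\end{theorem}

\begin{proof}
The condition $\gldim A\le d$ is necessary, since Ext groups between vector bundles on a $d$-dimensional orbifold vanish above degree $d$. For an ordered algebra the remaining assertions are Propositions \ref{step} and \ref{conic}. In general, apply these propositions to the algebra $B$ of Proposition \ref{reduce} and compose with $\Phi$.
\end{proof}

Applying $u$ to the projective modules, we obtain the following.

\begin{corollary}
Let $A$ be a quiver algebra on ordered vertices and let $d=\max(2,\gldim A)$. Then $A$ is the endomorphism algebra of a strong exceptional collection of vector bundles of ranks $\dim P_a$, both on a rational orbifold of dimension $d$ and on a rational variety of dimension $d+1$.
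\end{corollary}

\section{Examples and applications}

\subsection{The Beilinson algebras}
Let $T=\bigoplus_{i=0}^d\cO(i)$ on $\PP^d$ and let $B_d=\End(T)$. This is an ordered algebra of global dimension $d$, and $\bR\Hom(T,-)$ is an equivalence between $\db{\coh\PP^d}$ and $\db{\md B_d}$ \cite{Be}. This equivalence is not a realization in our sense, since some modules correspond to skyscraper sheaves. In fact no rational $d$-fold carries a realization. The trace used in the proof is a variant of Mukai's construction of forms on moduli of sheaves \cite{Mu}.

\begin{theorem}\label{sharp}
If $B_d$ has a realization on a smooth projective variety $X$ of dimension $d$, then $H^0(X,\omega_X^{i})\ne0$ for some $i>0$. Consequently, for $d\ge2$, the least integer $N$ such that every algebra of global dimension $d$ has a realization on a rational variety of dimension at most $N$ is $d+1$.
\end{theorem}

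\begin{proof}
Let $u$ be a realization and put $\omega=\omega_X$. We have $u(M)=M\otimes_{B_d}u(B_d)$, and this formula defines an exact functor on infinite dimensional modules as well. Let $S\subset\PP^d$ be an affine chart. Then $\cE=u(\Gamma(S,T^\vee))$ is a sheaf on $S\times X$. It is a vector bundle, because it has a filtration with quotients $\cO_S\boxtimes u(S_a)$.

For a coherent sheaf $\cG$ on $S\times X$ and a sheaf $Q$ of finite length on $S$ put $\Phi_\cG(Q)=\cG\otimes^{\mathbf L}_{\cO_S}Q\in\db{\coh X}$. Write $\cG_p=\Phi_\cG(\cO_p)$. The functor $\Phi_\cE$ is exact and equals $u(\Hom(T,-))$. Hence for every closed point $p\in S$ it identifies the one-dimensional space $\Ext^d(\cO_p,\cO_p)$ with $\Ext^d(\cE_p,\cE_p)$. By Serre duality, $\Hom(\cE_p,\cE_p\otimes\omega)$ is one-dimensional for all $p$. Fix a point $o\in S$. By Grauert's theorem there is a morphism $\varphi:\cE\to\cE\otimes\omega$ with $\varphi_o\ne0$.

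Fix a nonzero $\alpha\in\Ext^d(\cO_o,\cO_o)$. For any coherent $\cG$ and any $\psi:\cG\to\cG\otimes\omega$ define
\[
\tau(\cG,\psi)=\Tr\bigl(\psi_o[d]\circ\Phi_\cG(\alpha)\bigr),
\]
where $\Tr:\Hom(\cG_o,\cG_o\otimes\omega[d])\to\kk$ is the trace of Serre duality. Then $\tau(\cE,\varphi)\ne0$.

We claim that $\tau(\cG,\psi)=0$ if some iterate $\psi^r:\cG\to\cG\otimes\omega^r$ is zero. This is clear for $r=1$. In general, factor $\psi$ through its image as
\[
\cG\stackrel{\rho}{\longrightarrow}\cG'\stackrel{\iota}{\longrightarrow}\cG\otimes\omega,
\]
and put $\psi'=(\rho\otimes\omega)\circ\iota$. The morphism $\Phi_\cG(\alpha)$ is natural in $\cG$, and the trace is invariant under cyclic permutations. Therefore $\tau(\cG,\psi)=\tau(\cG',\psi')$. Since $(\psi')^{r-1}=0$, the claim follows by induction.

Thus $\varphi$ is not nilpotent, and so $\varphi_p$ is not nilpotent for some $p$. A nonzero non-leading coefficient of the characteristic polynomial of $\varphi_p$ is a section of $\omega^i$ with $i>0$. Rational varieties have no such sections, so the last assertion follows from Theorem \ref{main}.
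\end{proof}

\subsection{Algebras of global dimension two}
By Theorem \ref{main}, every algebra of global dimension at most two has a realization on a rational orbifold surface and on a rational threefold. This includes the path algebras of all acyclic quivers, and the quiver of the Ising 3-point function, for which a strong exceptional collection on a threefold was found in \cite{Oq}. On the other hand, in characteristic zero the skew-symmetric part of the Euler form of any smooth projective surface has rank at most two \cite{BR}. This excludes already the quiver $A_4$. So in this case dimension three is optimal among all smooth projective varieties, rational or not.

\subsection{Arbitrary finite dimensional algebras}
Orlov conjectured in \cite{Oq}, and proved in \cite{Onc} over an algebraically closed field, that every finite dimensional algebra $\Lambda$ is the endomorphism algebra of a vector bundle without higher self-extensions. Our theorem bounds the dimension in this statement. Recall that the representation dimension of $\Lambda$ is the least global dimension of $\End(N)$, where $N$ is a generator and a cogenerator of $\md\Lambda$. It is always finite \cite{Iy}.

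\begin{corollary}
Let $\Lambda$ be any finite dimensional algebra over an algebraically closed field, of representation dimension at most $d$, where $d\ge2$. Then there is a vector bundle $\cE$ on a rational orbifold of dimension $d$ such that $\End(\cE)\cong\Lambda$ and $\Ext^j(\cE,\cE)=0$ for $j>0$. The same holds on a rational variety of dimension $d+1$.
\end{corollary}

\begin{proof}
Let $A$ be the basic algebra of $\End(N)$, where $\gldim\End(N)\le d$. Since $N$ is a generator, $\Lambda\cong\End_A(P)$ for a projective $A$-module $P$. Take $\cE=u(P)$, with $u$ as in Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{NRS}

\bibitem[Be]{Be} A.~Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978).

\bibitem[BR]{BR} P.~Belmans, T.~Raedschelders, \emph{Embeddings of algebras in derived categories of surfaces}, Proc. Amer. Math. Soc. 145 (2017); arXiv:1501.04197.

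\bibitem[Bo]{Bo} N.~Borne, \emph{Fibr\'es paraboliques et champ des racines}, Int. Math. Res. Not. (2007).

\bibitem[Ca]{Ca} C.~Cadman, \emph{Using stacks to impose tangency conditions on curves}, Amer. J. Math. 129 (2007).

\bibitem[Iy]{Iy} O.~Iyama, \emph{Finiteness of representation dimension}, Proc. Amer. Math. Soc. 131 (2003).

\bibitem[Ku]{Ku} A.~Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. 218 (2008).

\bibitem[Mu]{Mu} S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984).

\bibitem[NRS]{NRS} A.~Neeman, A.~Ranicki, A.~Schofield, \emph{Representations of algebras as universal localizations}, Math. Proc. Cambridge Philos. Soc. 136 (2004).

\bibitem[O1]{Oq} D.~Orlov, \emph{Geometric realizations of quiver algebras}, Proc. Steklov Inst. Math. 290 (2015); arXiv:1503.03174.

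\bibitem[O2]{Oglue} D.~Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016); arXiv:1402.7364.

\bibitem[O3]{Onc} D.~Orlov, \emph{Derived noncommutative schemes, geometric realizations, and finite dimensional algebras}, Russian Math. Surveys 73 (2018), 865--918; arXiv:1808.02287.

\bibitem[O4]{Odg} D.~Orlov, \emph{Finite-dimensional differential graded algebras and their geometric realizations}, Adv. Math. 366 (2020); arXiv:1907.08162.

\bibitem[RS]{RS} T.~Raedschelders, G.~Stevenson, \emph{Proper connective differential graded algebras and their geometric realizations}, arXiv:1903.02849.

\bibitem[Ra]{Ra} A.~P.~Rao, \emph{Liaison among curves in $\PP^3$}, Invent. Math. 50 (1979).

\end{thebibliography}

\end{document}
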